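# A short proof that biset functors are deflative Mackey functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakaoka proved that Bouc's biset functors are equivalent to the deflative Mackey functors on the 2-category $\mathbb S$ of finite sets with finite group actions. We prove this directly from the definitions, over any commutative ring. The Mackey axiom shows that every structure map of a Mackey functor is a matrix whose entries are given by hom-sets, viewed as bisets. Taking this formula as a definition gives the inverse equivalence.

## 1. Introduction

Fix a commutative ring $R$. All groups, groupoids and bisets are finite.

**Theorem** (Nakaoka [N1]). *The category $\mathrm{Mack}^R_{\mathrm{dfl}}(\mathbb S)$ of deflative $R$-linear Mackey functors on $\mathbb S$ is equivalent to the category $\mathcal F_R$ of $R$-linear biset functors.*

### Earlier proofs

I know of three routes to this theorem.

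1. Nakaoka [N1] constructs the span category of $\mathbb S$ and identifies Mackey functors with functors on it. He develops a factorization of 1-cells through their "stabilizerwise image" and uses it to attach a biset to each span. He then proves that this assignment respects equivalence, sums and composition of spans.

2. Ganter [Ga, Appendix A] independently compares Mackey functors on groupoids with Webb's axioms [We, §8], treating the pullback axiom by cases according to injectivity and surjectivity. To pass from Webb's axioms to biset functors, one also needs the presentation of the biset category by generators and relations (see [Bo, Remark 3.1.2]).

3. Dell'Ambrogio and Huglo [DH] construct a realization pseudo-functor from the bicategory of spans of groupoids to that of groupoid bisets. The kernel of its linearization is generated by the deflativity relations [De, Theorem 6.9]. This route also gives bicategorical and monoidal statements, which are not considered here.

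### What is new

The contribution is a proof that needs none of these intermediate constructions. It uses no span category, factorization of 1-cells, realization functor, bisets over groupoids, or presentation of the biset category. It has no division into cases and quotes no result from the papers above.

The idea is that the bipullback of two functors *from groups* into a groupoid is the action groupoid of a hom-set, which is an ordinary biset. The Mackey axiom for this square is formula (2) below. That one formula gives the unit law, additivity in bisets, and the reconstruction of a Mackey functor from its biset functor. What remains is to check that one explicit functor is full and that three explicit maps are bijections.

Section 2 sets out the definitions. Sections 3 and 4 are the whole proof.

### Credit

The two functors we obtain are Nakaoka's up to isomorphism, and he too uses matrices indexed by orbits. The groupoid interpretation of $\mathbb S$ is in [N2]. The action groupoid of a biset is the "double translation groupoid" of [Mi]. For subgroup inclusions, the bipullback above is the familiar source of the double coset formula [Ga, Example 2.7]. Parts (a) and (b) of Lemma 2 are elementary forms of the co-Yoneda lemma and the Beck–Chevalley isomorphism.

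## 2. Definitions

### Biset functors

For a $(K,H)$-biset $V$ and an $(H,G)$-biset $U$, write $v\otimes u$ for the class of $(v,u)$ in $V\times_HU$. Thus $vh\otimes u=v\otimes hu$.

A *biset functor* [Bo] is an $R$-linear functor from the biset category to $R$-modules. By the universal property of Grothendieck groups, it amounts to an $R$-module $B(G)$ for each group $G$ and a linear map $B(U)\colon B(G)\to B(H)$ for each $(H,G)$-biset $U$. The map depends only on the isomorphism class of $U$, and
$$B(\emptyset)=0,\qquad B(U\sqcup U')=B(U)+B(U'),$$
$$B({}_GG_G)=\mathrm{id},\qquad B(V\times_HU)=B(V)B(U).$$
Morphisms are families of linear maps commuting with all $B(U)$.

### The 2-category $\mathbb S$

For a finite $G$-set $S$, the *action groupoid* $S/\!/G$ has object set $S$ and an arrow $g\colon s\to gs$ for each $(g,s)\in G\times S$. We identify a group with its one-object groupoid. Then $\mathbb S$ is the 2-category of action groupoids, all functors, and all natural transformations.

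This is Nakaoka's definition in different words. His 1-cells are pairs $(\alpha,\theta)$ satisfying
$$\alpha(gs)=\theta_s(g)\alpha(s),\qquad \theta_s(gg')=\theta_{g's}(g)\theta_s(g'),$$
which are exactly functors. His 2-cells are families $(\varepsilon_s)$ satisfying $\alpha'(s)=\varepsilon_s\alpha(s)$ and $\varepsilon_{gs}\theta_s(g)=\theta'_s(g)\varepsilon_s$, which are exactly natural transformations.

He calls a 1-cell *stab-surjective* if every object of the target has the form $h\alpha(s)$, and if $h\alpha(s)=h'\alpha(s')$ implies $s'=gs$ and $h'^{-1}h=\theta_s(g)$ for some $g$. This says that the functor is **essentially surjective and full**.

We use the following notation for a groupoid $X$.

- $\Gamma_x$ is the automorphism group of an object $x$, and $i_x\colon\Gamma_x\to X$ is the inclusion.
- $X(x|x')$ is the set of arrows **to $x$ from $x'$**. It is a $(\Gamma_x,\Gamma_{x'})$-biset. When an object is written as $\alpha x$ for a functor $\alpha$, we let $\Gamma_x$ act through $\alpha$.
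- $[X]$ denotes a *transversal*, that is, a set of representatives of the isomorphism classes of objects.

Given $X\xrightarrow{\alpha}Z\xleftarrow{\beta}Y$, the *comma groupoid* $\alpha/\beta$ has objects $(x,u,y)$ with $u\in Z(\alpha x|\beta y)$. Its arrows are
$$(a,b)\colon (x,u,y)\longrightarrow\bigl(x',\ \alpha(a)\,u\,\beta(b)^{-1},\ y'\bigr)\qquad(a\colon x\to x',\ \ b\colon y\to y').$$
It has projections $p$ to $X$ and $q$ to $Y$.

If $X=S/\!/G$ and $Y=T/\!/H$, then $\alpha/\beta$ is an action groupoid of $G\times H$, so it lies in $\mathbb S$. A functor into it is a pair of functors into $X$ and $Y$ with an isomorphism between their composites to $Z$, and similarly for natural transformations. So it is a bipullback. Every other bipullback has legs isomorphic to $pe$ and $qe$ for some equivalence $e$.

The disjoint union $X\sqcup Y$ is equivalent to the action groupoid of $G\times H$ on $(S\times H)\sqcup(G\times T)$. Hence the bicoproducts in $\mathbb S$ are the diagrams $X\to W\leftarrow Y$ for which $X\sqcup Y\to W$ is an equivalence.

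### Deflative Mackey functors

A *deflative Mackey functor* $M$ assigns an $R$-module $M(X)$ to each $X$ in $\mathbb S$. To each $\alpha\colon X\to Y$ it assigns linear maps
$$\alpha_*\colon M(X)\to M(Y),\qquad \alpha^*\colon M(Y)\to M(X).$$
These are covariantly and contravariantly functorial, respectively, and depend only on the isomorphism class of $\alpha$. They satisfy three axioms.

- **(A)** The map $\rho_X=(i_x^*)_x\colon M(X)\to\bigoplus_{x\in[X]}M(\Gamma_x)$ is an isomorphism.
- **(M)** $\alpha^*\beta_*=p_*q^*$ for each comma groupoid $\alpha/\beta$.
- **(D)** $e_*e^*=\mathrm{id}$ whenever $e$ is essentially surjective and full.

Morphisms are families of linear maps commuting with all $\alpha_*$ and $\alpha^*$.

Axiom (A) does not depend on the transversal, since an arrow $x\to x'$ gives an isomorphism $c\colon\Gamma_x\to\Gamma_{x'}$ with $i_x\cong i_{x'}c$.

These axioms are equivalent to Nakaoka's. Axiom (D) is his deflativity. He requires (M) for all bipullbacks, which follows because (D) gives $(pe)_*(qe)^*=p_*q^*$ for an equivalence $e$.

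In place of (A), he requires that $M(\emptyset)=0$ and that the restriction $r\colon M(W)\to M(X)\oplus M(Y)$ be an isomorphism for each bicoproduct. His condition implies (A): split a $G$-set into orbits and use the equivalences $\Gamma_x\to Gx/\!/G$. Conversely, in a bicoproduct the images of $[X]$ and $[Y]$ form a transversal of $W$, with the same automorphism groups. Then $\rho_W=(\rho_X\oplus\rho_Y)r$, so (A) makes $r$ invertible. The empty case of (A) says $M(\emptyset)=0$.

## 3. From Mackey functors to biset functors

For an $(H,G)$-biset $U$, let $E_U=U/\!/(H\times G)$, where $(h,g)u=hug^{-1}$. It has projections $p_U\colon E_U\to H$ and $q_U\colon E_U\to G$. For a deflative Mackey functor $M$, put
$$B_M(G)=M(G),\qquad B_M(U)=(p_U)_*\,q_U^*.$$

**Proposition 1.** *$B=B_M$ is a biset functor. Under the isomorphisms $\rho$, the maps attached to any $\alpha\colon X\to Y$ have matrix entries*
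$$(\alpha_*)_{yx}=B\bigl(Y(y|\alpha x)\bigr),\qquad(\alpha^*)_{xy}=B\bigl(Y(\alpha x|y)\bigr)\qquad(x\in[X],\ y\in[Y]).\tag{1}$$

*Proof.* Let $\sigma\colon H\to Z$ and $\tau\colon G\to Z$ be functors from groups, with image objects $z$ and $z'$. By definition, $\sigma/\tau$ with its two projections is $E_U$ for the $(H,G)$-biset $U=Z(z|z')$. So (M) reads
$$\boxed{\ \sigma^*\tau_*=B\bigl(Z(z|z')\bigr).\ }\tag{2}$$

*Unit and zero.* Taking $\sigma=\tau=\mathrm{id}_G$ gives $B({}_GG_G)=\mathrm{id}$. Also $B(\emptyset)=0$, since $M(E_\emptyset)=0$.

*Matrices.* For $x,x'\in[X]$, formula (2) gives $i_x^*(i_{x'})_*=B(X(x|x'))$. This is the identity if $x=x'$ and zero otherwise. So the row $((i_x)_*)_x$ is a right inverse of the isomorphism $\rho_X$, and is therefore its inverse:
$$\sum_{x\in[X]}(i_x)_*\,i_x^*=\mathrm{id}_{M(X)}.\tag{3}$$
The entries of $\alpha_*$ and $\alpha^*$ are thus $i_y^*(\alpha i_x)_*$ and $(\alpha i_x)^*(i_y)_*$. Applying (2) to them gives (1).

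*Sums.* Inserting (3), for $X=E_U$, into the definition of $B(U)$ gives
$$B(U)=\sum_{u\in[E_U]}(p_Ui_u)_*(q_Ui_u)^*$$
for any set $[E_U]$ of orbit representatives. Each term depends only on the stabilizer $\Gamma_u\le H\times G$. Hence $B(U)$ is invariant under isomorphism and additive on disjoint unions.

*Composition.* Let $V$ be a $(K,H)$-biset. The comma groupoid $W=q_V/p_U$ has object set $V\times H\times U$ and arrows
$$(k,h_1,h_2,g)\colon(v,h,u)\longrightarrow(kvh_1^{-1},\ h_1hh_2^{-1},\ h_2ug^{-1}).$$
Put $C=V\times_HU$. Define a functor $e\colon W\to E_C$ by
$$(v,h,u)\mapsto vh\otimes u,\qquad(k,h_1,h_2,g)\mapsto(k,g).$$
It is surjective on objects, and the projections $p,q$ of $W$ satisfy $p_Vp=p_Ce$ and $q_Uq=q_Ce$.

The functor $e$ is also full. Suppose $kvh\otimes ug^{-1}=v'h'\otimes u'$. Then $v'h'=kvhh_2^{-1}$ and $u'=h_2ug^{-1}$ for some $h_2\in H$. With $h_1=h'h_2h^{-1}$, the arrow $(k,h_1,h_2,g)$ goes from $(v,h,u)$ to $(v',h',u')$ and lifts $(k,g)$.

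By (M) and then (D),
$$B(V)B(U)=(p_V)_*\,q_V^*\,(p_U)_*\,q_U^*=(p_Vp)_*(q_Uq)^*=(p_C)_*\,e_*e^*\,q_C^*=B(C).\qquad\square$$

## 4. From biset functors to Mackey functors

We now take (1) as a definition. The verification uses three bijections.

**Lemma 2.** *There are the following isomorphisms of bisets, for any choice of transversals.*

**(a)** *For $\beta\colon Y\to Z$ and objects $y_0$ of $Y$ and $z$ of $Z$,*
$$\coprod_{y\in[Y]}Z(z|\beta y)\times_{\Gamma_y}Y(y|y_0)\cong Z(z|\beta y_0),\qquad\coprod_{y\in[Y]}Y(y_0|y)\times_{\Gamma_y}Z(\beta y|z)\cong Z(\beta y_0|z).$$

**(b)** *For $X\xrightarrow{\alpha}Z\xleftarrow{\beta}Y$ and objects $x$ of $X$ and $y$ of $Y$,*
$$\coprod_{w\in[\alpha/\beta]}X(x|pw)\times_{\Gamma_w}Y(qw|y)\cong Z(\alpha x|\beta y).$$

**(c)** *For an $(H,G)$-biset $U$,*
$$\coprod_{u\in[E_U]}H\times_{\Gamma_u}G\cong U.$$

*Proof.* The maps below visibly respect the outer actions.

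(a) Use $s\otimes t\mapsto s\,\beta(t)$. Exactly one $y\in[Y]$ admits an arrow $t_0\colon y_0\to y$. The map $r\mapsto r\,\beta(t_0)^{-1}\otimes t_0$ is an inverse, because $tt_0^{-1}\in\Gamma_y$ for every $t\in Y(y|y_0)$. Inverting all arrows gives the second isomorphism.

(b) For $w=(x',u,y')$, send a pair $(s,t)\in X(x|x')\times Y(y'|y)$ to $\alpha(s)\,u\,\beta(t)$. The pair has image $r$ exactly when $(s,t^{-1})$ is an arrow $w\to(x,r,y)$ of $\alpha/\beta$. For a given $r$, such arrows exist for exactly one $w\in[\alpha/\beta]$, and they form one orbit under precomposition by $\Gamma_w$. Precomposition by $(a,b)\in\Gamma_w$ replaces $(s,t)$ with $(sa,b^{-1}t)$, which is the relation defining $\times_{\Gamma_w}$. So the pairs with image $r$ form exactly one class.

(c) Send $h\otimes g$ in the summand of $u$ to $hug$. We have $hug=h'ug'$ exactly when $(h',g')=(ha,b^{-1}g)$ for some $(a,b)\in\Gamma_u$. So this summand maps bijectively onto the orbit of $u$. $\square$

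Fix a transversal for each $X$ in $\mathbb S$. Given a biset functor $B$, put
$$M_B(X)=\bigoplus_{x\in[X]}B(\Gamma_x),$$
and define $\alpha_*$ and $\alpha^*$ by (1).

**Proposition 3.** *$M_B$ is a deflative Mackey functor, and $B_{M_B}=B$.*

*Proof.* We multiply matrices using the rule
$$\sum_jB(V_j)B(U_j)=B\Bigl(\coprod_jV_j\times_{H_j}U_j\Bigr).$$

*Functoriality.* Isomorphic functors give isomorphic bisets in (1), hence the same matrices. The identity functor gives $\bigl(B(X(x|x'))\bigr)_{x,x'\in[X]}$, which is the identity matrix. Lemma 2(a) with $y_0=\alpha x$ gives $\beta_*\alpha_*=(\beta\alpha)_*$ and $\alpha^*\beta^*=(\beta\alpha)^*$.

*Axiom (A).* By (1), $\rho_X$ is the same identity matrix $\bigl(B(X(x|x'))\bigr)_{x,x'}$.

*Axiom (M).* By Lemma 2(a) for the functor $\mathrm{id}_Z$, and then Lemma 2(b),
$$(\alpha^*\beta_*)_{xy}=B\Bigl(\coprod_{z\in[Z]}Z(\alpha x|z)\times_{\Gamma_z}Z(z|\beta y)\Bigr)=B\bigl(Z(\alpha x|\beta y)\bigr)=(p_*q^*)_{xy}.$$

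*Axiom (D).* Let $e\colon X\to Y$ be essentially surjective and full. Then $e$ maps $[X]$ bijectively onto a transversal of $Y$. Each $\Gamma_x\to\Gamma_{ex}$ is onto, so a product over $\Gamma_x$ is the same as a product over $\Gamma_{ex}$. Lemma 2(a), for $\mathrm{id}_Y$ and this transversal, gives
$$(e_*e^*)_{yy'}=B\Bigl(\coprod_{x\in[X]}Y(y|ex)\times_{\Gamma_{ex}}Y(ex|y')\Bigr)=B\bigl(Y(y|y')\bigr).$$
These are the entries of the identity matrix.

*Recovering $B$.* We have $M_B(G)=B(G)$ for each group $G$. By Lemma 2(c),
$$B_{M_B}(U)=(p_U)_*\,q_U^*=B\Bigl(\coprod_{u\in[E_U]}H\times_{\Gamma_u}G\Bigr)=B(U).\qquad\square$$

**Proof of the Theorem.** A morphism $M\to N$ commutes with every $(p_U)_*q_U^*$, so its components at groups form a morphism $B_M\to B_N$. A morphism $B\to B'$ commutes with every entry in (1), so it induces a morphism $M_B\to M_{B'}$ by diagonal matrices. We therefore have functors
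$$\Phi\colon M\mapsto B_M,\qquad\Psi\colon B\mapsto M_B.$$

Proposition 3 gives $\Phi\Psi=\mathrm{Id}$. Proposition 1 says that the maps $\rho_X$ form an isomorphism of Mackey functors $M\to M_{B_M}$. It is natural in $M$, because morphisms commute with each $i_x^*$. Hence $\mathrm{Id}\cong\Psi\Phi$. $\blacksquare$

**Remark.** The proof uses only finite direct sums and matrix multiplication in the target category, and never subtracts. With the explicit definitions of Section 2, it therefore works unchanged for values in any category with finite biproducts, such as commutative monoids.
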